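\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\def\C{{\mathbb{C}}}
\def\Z{{\mathbb{Z}}}
\def\R{{\mathbb{R}}}
\def\h{{\mathfrak{h}}}
\def\K{{\mathcal{C}}}
\def\1{{\mathbf{1}}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Vertex operator algebras generated by Ising vectors\\ are not determined by their Griess algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we show that the Griess algebra does not determine a moonshine type vertex operator algebra generated by Ising vectors, even if the algebra is unitary, rational and $C_2$-cofinite. The first counterexample has six generators and central charge $8$. In central charge $c=n^2-1$ we find $2^{c/2-o(c)}$ such algebras with one Griess algebra. We also prove that, for every $k$, arbitrarily many of them can be pairwise non-isomorphic while having the same character and the same structure up to weight $k$.
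\end{abstract}

\section{Introduction}

Ising vectors entered the study of the moonshine vertex operator algebra (VOA) $V^\natural$ \cite{FLM} through the work of Dong, Mason and Zhu \cite{DMZ}. Miyamoto \cite{M1} attached an automorphism $\tau_e$ to each Ising vector $e$, and in $V^\natural$ these are the $2A$-involutions of the Monster. Sakuma \cite{S} proved that in any moonshine type VOA with a positive definite form, two Ising vectors generate one of the nine Griess algebras which occur in $V^\natural$ \cite{C}:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
type & $1A$ & $2A$ & $3A$ & $4A$ & $5A$ & $6A$ & $4B$ & $2B$ & $3C$\\
\hline
$2^{10}\langle e,f\rangle$ & $256$ & $32$ & $13$ & $8$ & $6$ & $5$ & $4$ & $0$ & $4$\\
\hline
\end{tabular}
\end{center}
This theorem is the starting point of Majorana theory \cite{I}, which studies such Griess algebras without reference to a VOA.

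It is then natural to ask whether anything is lost in passing to the weight two space:
\begin{quote}
Is a simple moonshine type VOA generated by Ising vectors determined by its Griess algebra?
\end{quote}
All earlier results known to us point to a positive answer. For two Ising vectors, the work of Miyamoto \cite{M2}, Sakuma and Yamauchi \cite{SY}, Zheng \cite{Zh}, and Jiao and Zheng \cite{JZ} identifies the VOA with one of the algebras of \cite{LYY} for every type other than $4A$. For any number of Ising vectors of $\sigma$-type, that is, with $\tau_e=1$, Jiang, Lam and Yamauchi \cite[Theorem 3.13]{JLY} proved that each isomorphism of Griess algebras extends to the VOAs. They later classified these VOAs \cite{JLY2}. Dong, Griess and Lam \cite{DGL} characterized $V^\natural$ among holomorphic VOAs of central charge $24$ by its Griess algebra.

We prove that the answer in general is no. Every VOA in the next three theorems is simple, unitary, rational, $C_2$-cofinite and of moonshine type. It is generated by Ising vectors, and the same vectors generate its whole weight two space as a Griess algebra. Isomorphisms of Griess algebras are understood to preserve the bilinear form and the real structure.

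\begin{theorem}\label{thmA}
There are two VOAs of central charge $8$, each generated by six Ising vectors, whose $33$-dimensional Griess algebras are isomorphic and whose weight three spaces have dimensions $158$ and $159$.
\end{theorem}

Two ways of putting signs on the edges of a graph are called \emph{switching equivalent} if they give the same product along each cycle \cite{Se}.

\begin{theorem}\label{thmB}
Let $n\geq3$. To each choice $\eps$ of signs on the edges of the complete graph $K_n$ one can attach a VOA $V(\eps)$ of central charge $n^2-1$ so that:\\
(1) All $V(\eps)$ have isomorphic Griess algebras.\\
(2) $V(\eps)\cong V(\eps')$ if and only if $\eps$ and $\eps'$ are switching equivalent after a permutation of the vertices.\\
In particular, at least $2^{(n-1)(n-2)/2}/n!$ non-isomorphic VOAs share this Griess algebra.
\end{theorem}

One may hope to repair the statement by adding the character, or finitely many further weight spaces, to the data. This also fails. We say that $V$ and $V'$ are \emph{isomorphic up to weight $k$} if there is a graded linear isomorphism $\psi:V_{\leq k}\to V'_{\leq k}$, preserving $\1$, $\omega$ and the unitary structure, such that $\psi(u_nv)=\psi(u)_n\psi(v)$ whenever $u$, $v$ and $u_nv$ have weights at most $k$.

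\begin{theorem}\label{thmC}
For all $k\geq2$ and $N\geq 2$ there are $N$ pairwise non-isomorphic VOAs which have the same character and are isomorphic up to weight $k$.
\end{theorem}

In all these examples, any two distinct real Ising vectors are of type $2B$ or $4A$. So the failure already occurs with orthogonal pairs and the one type which is not treated in \cite{JZ}. We do not know whether the isomorphism class is determined by the Griess algebra for three, four or five generators, but see Remark \ref{five}.

The main idea is as follows. We start with a lattice $P$ and some roots $r_i\in P$. The $\mathfrak{sl}_2$ of each root is coupled to a separate lattice VOA of rank two by a coset Ising vector \cite{GKO}. A second Ising vector then singles out one of two axes in this $\mathfrak{sl}_2$, and the choice of axis is a sign $\eps_i$. A rotation changes the sign. In low weights the rotations at different roots can be carried out independently, but on the whole VOA they must respect the linear relations among the roots. Each relation leaves a product of signs as an invariant. The use of a twist which is locally trivial and globally nontrivial is inspired by the graph construction of Cai, F\"urer and Immerman \cite{CFI}. Graphs are also encoded in VOAs with $V_1=0$ in \cite{DRW}, by a different method and for a different purpose.

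Section 2 collects the facts we need on Griess algebras, orbifolds and lattice VOAs. In Section 3 we construct the VOAs $V(\eps)$ and determine their generators, their Ising vectors and an invariant of their isomorphism classes. Section 4 applies these results to complete graphs and to tori, and proves the three theorems.

\section{Preliminary}

\subsection{Griess algebras and Ising vectors}

Our VOAs are defined over $\C$ and are unitary in the sense of \cite{DL,CKLW}. A vector fixed by the PCT operator $\Theta$ is called \emph{real}. The real vectors form a VOA over $\R$ whose invariant form $\langle\ ,\ \rangle$, normalized by $\langle\1,\1\rangle=1$, is positive definite. This is the setting of \cite{S,JZ}.

A VOA is of \emph{moonshine type} if $V=\C\1\oplus V_2\oplus V_3\oplus\cdots$. Its \emph{Griess algebra} is $V_2$ with the commutative product $a\cdot b=a_1b$, which satisfies $\langle a\cdot b,c\rangle=\langle b,a\cdot c\rangle$. A vector $w\in V_2$ with $w\cdot w=2w$ is a \emph{conformal vector} of central charge $2\langle w,w\rangle$. It is an \emph{Ising vector} if it generates $L(\frac12,0)$. The automorphism $\tau_e$ of an Ising vector $e$ is $-1$ on the $L(\frac12,\frac1{16})$-isotypic component of $V$ and $1$ on the other two \cite{M1}. On $V_2$ it is a polynomial in $e_1$. By \cite{S}, distinct real Ising vectors have inner product at most $\frac1{32}$.

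\begin{lemma}\label{ineq}
Let $g$ be a real Ising vector in a moonshine type VOA.\\
(1) For each real conformal vector $w$ we have $0\leq\langle g,w\rangle\leq\frac14$. If $w=h+h'$ for two orthogonal real Ising vectors and $\langle g,w\rangle=\frac14$, then $g\in\{h,h'\}$.\\
(2) Let $\phi$ be an isometric automorphism, with $\phi^2=1$, of a Griess subalgebra containing $g$. Put $u=\frac12(g-\phi g)$. Then $\langle g,u\cdot u\rangle=\langle u,u\rangle$.
\end{lemma}
\begin{proof}
(1) We have $\langle g,w\rangle=\frac12\langle g,w\cdot g\rangle$. By unitarity, $w_1$ and $(\omega-w)_1=2-w_1$ are positive semidefinite on $V_2$, which gives the bounds. The last claim follows from the bound $\frac1{32}$ above.

(2) Write $g=g_0+u$. The $\phi$-odd part of $g\cdot g=2g$ reads $g_0\cdot u=u$. Since $u\cdot u$ is even, $\langle g,u\cdot u\rangle=\langle g_0,u\cdot u\rangle=\langle g_0\cdot u,u\rangle=\langle u,u\rangle$.
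\end{proof}

\subsection{Orbifolds and quantum Galois theory}

\begin{theorem}\label{orbifold}
Let $U$ be a lattice VOA and $G$ a finite group of automorphisms of $U$.\\
(1) \cite{DM,HMT} Every subVOA of $U$ containing $U^G$ equals $U^{G'}$ for a subgroup $G'$ of $G$, and is simple.\\
(2) \cite{M3,CM} If $G$ is solvable, then $U^G$ is rational and $C_2$-cofinite.
\end{theorem}

\subsection{Lattice vertex operator algebras}\label{lattice}

Let $L$ be a positive definite even lattice, $\h=\C\otimes L$ and $V_L=\bigoplus_{\lambda\in L}M(1)e^\lambda$ \cite{FLM}. We identify $h\in\h$ with $h(-1)\1$. Each character in $\Hom(L,U(1))$ acts on $V_L$ as a unitary automorphism. We denote by $\theta$ a unitary involution lifting $-1$.

For weight one vectors we write $JK=J_{-1}K$. A \emph{unit current} is a weight one vector $J$ with $J_n^*=J_{-n}$ and $J_1J=\1$. It gives a real conformal vector $\omega_J=\frac12JJ$ of central charge $1$. We use the same notation for real multiples of $J$, so that $\omega_\lambda=\lambda\lambda/2(\lambda,\lambda)$ for $0\ne\lambda\in L$. If the modes of two unit currents $J$ and $K$ commute, then $JK$ is real and
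\begin{equation}\label{square}
\langle JK,JK\rangle=1,\qquad (JK)\cdot(JK)=2(\omega_J+\omega_K).
\end{equation}
The span $S^2\h$ of the vectors $hh'$ is the Jordan algebra of symmetric operators on $\h$. Its conformal vectors correspond to projections, so they have integral central charge.

If $r\in L$ has norm $2$, then $\C r+\C e^r+\C e^{-r}$ has a \emph{standard basis} of unit currents $J^1,J^2,J^3$ with $(J^a)_0J^b=i\sqrt2J^c$ for $(a,b,c)$ in cyclic order. We have $\omega_{J^a}=\omega_r$ for each $a$. The automorphisms $\exp(it(J^a)_0)$ generate a group of \emph{rotations}, which acts on the span of the $J^a$ as $SO(3)$ and commutes with $(-1)^{(r,\cdot)}$.

If $\alpha\in L$ has norm $4$, let $x_\alpha$ be a real $\theta$-fixed vector in $\C e^\alpha+\C e^{-\alpha}$ with $\langle x_\alpha,x_\alpha\rangle=2$. By \cite{DMZ,M1},
\begin{equation}\label{A1type}
\omega^\pm(\alpha)=\tfrac12\omega_\alpha\pm\tfrac14x_\alpha
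\end{equation}
are orthogonal Ising vectors, and $\tau_{\omega^\pm(\alpha)}=(-1)^{(\alpha,\cdot)}$. Note that $x_\alpha\cdot x_\alpha=8\omega_\alpha$.

We regard a set of lattice vectors as a graph, in which two distinct vectors are adjacent if they are not orthogonal.

\begin{lemma}\label{generate}
Suppose that $\rk L\geq2$ and that $L$ is spanned by a connected set $\Sigma$ of norm $4$ vectors. Then the vectors $\omega^\pm(\alpha)$, $\alpha\in\Sigma$, generate $V_L^\theta$. The algebra which they generate under the product $a\cdot b$ contains $S^2\h$.
\end{lemma}
\begin{proof}
The latter algebra contains each $\alpha\alpha$, and contains $\alpha\alpha'$ for adjacent $\alpha,\alpha'$ because $(\alpha\alpha)\cdot(\alpha'\alpha')=4(\alpha,\alpha')\alpha\alpha'$. The identity
\[
(\alpha\alpha')\cdot(\alpha'\alpha'')=4\alpha\alpha''+(\alpha,\alpha')\alpha'\alpha''+(\alpha,\alpha'')\alpha'\alpha'+(\alpha',\alpha'')\alpha\alpha'
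\]
and induction on the distance show that it contains $S^2\h$.

Let $W$ be the subVOA generated, and let $h,h'$ be two vectors of an orthonormal basis of $\h$. Applying $(\omega_h)_0$ and $(\omega_{h'})_0$ to $hh'$ gives all $h(-a)h'(-b)\1$. The operator $(hh')_1$ sends this vector to $b\,h(-a)h(-b)\1+a\,h'(-a)h'(-b)\1$, and $(\omega_h)_1$ separates the two terms. So $W$ contains all quadratic monomials. Induction on the length of a monomial gives $M(1)^\theta\subseteq W$.

Now $V_L^\theta$ is the direct sum of $M(1)^\theta$ and pairwise inequivalent irreducible $M(1)^\theta$-modules indexed by the pairs $\pm\lambda\neq0$ \cite{DN}. The set of $\lambda$ which occur in $W$ is closed under sums and negatives, and contains $\Sigma$. Hence it is $L$.
\end{proof}

\section{The VOAs $V(\eps)$}

\subsection{Construction}

Let $P$ be a positive definite even lattice spanned by a finite set $\Delta=\Delta_2\cup\Delta_4$. Here $\Delta_2=\{r_1,\dots,r_m\}$ consists of vectors of norm $2$, and $\Delta_4$ of vectors of norm $4$. We identify subsets of $\{1,\dots,m\}$ with elements of $\Z_2^m$. Let $F$ be the free abelian group with basis $[d]$, $d\in\Delta$, and define
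\[
\pi:F\to P\times\Z_2^m,\qquad \pi[r_i]=(r_i,\{i\}),\qquad \pi[a]=(a,\emptyset)\quad(a\in\Delta_4).
\]
Put $\Omega=\pi(F)$ and $Q=2P+\Z\Delta_4$. Then $(\lambda,I)\in\Omega$ if and only if $\lambda\equiv\sum_{i\in I}r_i \pmod Q$. Set
\[
\wt(\lambda,I)=\tfrac12(\lambda,\lambda)+|I|,\qquad \Omega_{\leq k}=\{x\in\Omega\mid\wt x\leq k\},\qquad \K=\{I\mid(0,I)\in\Omega\}.
\]
The binary code $\K$ records the relations among the $r_i$ modulo $Q$.

\begin{definition}
We call $\Delta$ \emph{admissible} if:\\
(1) Distinct elements of $\Delta$ have inner product $0$ or $\pm1$. The graph $\Delta$ is connected, and each vertex has at least two neighbours.\\
(2) $\Omega_{\leq2}=\{0\}\cup\{\pm\pi[d]\mid d\in\Delta\}$.
\end{definition}

For the rest of this section $\Delta$ is admissible.

Let $\Lambda=\Z\beta+\Z\gamma$ with $(\beta,\beta)=2$, $(\beta,\gamma)=1$ and $(\gamma,\gamma)=4$. Its vectors of norm $2$ are $\pm\beta$, and those of norm $4$ are $\pm\gamma$ and $\pm(\gamma-\beta)$. The vector $\delta=2\gamma-\beta$ is orthogonal to $\beta$. Put $Y=V_\Lambda$. Let $\zeta$ be a unitary involution of $Y$ lifting $-1$, and let $\eta=(-1)^{(\gamma,\cdot)}$. These involutions commute and fix the Ising vectors $f^\pm=\omega^\pm(\gamma)$ defined with respect to $\zeta$.

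The space $Y_1$ has a basis consisting of $S=\delta/\sqrt{14}$ and a standard basis $K^1=\beta/\sqrt2$, $K^2$, $K^3$, with the following eigenvalues:
\begin{equation}\label{signs}
\begin{array}{c|cccc}
 & S & K^1 & K^2 & K^3\\ \hline
\zeta & -1 & -1 & -1 & 1\\
\eta & 1 & 1 & -1 & -1
\end{array}
\end{equation}
The vectors of $Y_2$ fixed by both $\zeta$ and $\eta$ are spanned by $\omega_\beta$, $SK^1$, $SS$ and $x_\gamma$. Let $Y^\pm$ be the eigenspaces of $\zeta$.

Consider the lattice VOA
\[
U=V_P\otimes Y^{\otimes m}.
\]
A subscript $i$ will refer to the $i$-th factor $Y$. For $\lambda\in P$ and $I\in\Z_2^m$ put
\[
U(\lambda,I)=M(1)e^\lambda\otimes\bigotimes_{i\in I}Y_i^-\otimes\bigotimes_{i\notin I}Y_i^+ .
\]
This is a grading of $U$ by $P\times\Z_2^m$, and all weights in $U(x)$ are at least $\wt x$. For $\chi\in\Hom(P/Q,\pm1)$ let $\tilde\chi=\chi\prod_{\chi(r_i)=-1}\zeta_i$. These automorphisms form a group $E_0$, and
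\[
U^{E_0}=\bigoplus_{x\in\Omega}U(x).
\]
Fix a unitary involution $\theta$ of $V_P$ lifting $-1$. For $\eps\in\{\pm1\}^m$ write $\eps(I)=\prod_{i\in I}\eps_i$, and define
\[
\theta_\eps=\theta\prod_{i=1}^m\eta_i\prod_{\eps_i=-1}\zeta_i,\qquad E(\eps)=\langle E_0,\theta_\eps\rangle,\qquad V(\eps)=U^{E(\eps)}.
\]
If $\theta_+$ denotes $\theta_\eps$ for $\eps=(1,\dots,1)$, then $\theta_\eps$ acts on $U(\lambda,I)$ as $\eps(I)\theta_+$ and maps it to $U(-\lambda,I)$.

The group $E(\eps)$ is an elementary abelian $2$-group of unitary automorphisms. So $V(\eps)$ is unitary, and by Theorem \ref{orbifold} it is simple, rational and $C_2$-cofinite. Its central charge is $\rk P+2m$.

For each $i$ choose a standard basis $J_i^1,J_i^2,J_i^3$ for the root $r_i$ with
\[
J_i^3=r_i/\sqrt2,\qquad \theta J_i^1=\eps_iJ_i^1,\qquad \theta J_i^2=-\eps_iJ_i^2.
\]
Put $H=(\C\otimes P)\oplus\bigoplus_i\C K_i^3$. This space generates a Heisenberg algebra, and $\omega_{\beta_i}\in S^2H$.

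\begin{lemma}\label{weight2}
$V(\eps)$ is of moonshine type, and
\[
V(\eps)_2=S^2H\oplus\bigoplus_{a\in\Delta_4}\C x_a\oplus\bigoplus_{i=1}^m\mathrm{span}\{S_iS_i,\ S_iK_i^1,\ x_{\gamma_i},\ J_i^1S_i,\ J_i^1K_i^1,\ J_i^2K_i^2\}.
\]
\end{lemma}
\begin{proof}
By admissibility, the weight one space of $U^{E_0}$ is $U(0)_1=H$, and $\theta_\eps=-1$ on $H$. In weight two, the fixed vectors in $U(0)$ are spanned by $S^2H$ and the vectors $S_iS_i$, $S_iK_i^1$, $x_{\gamma_i}$. The spaces $U(\pm a,\emptyset)$ contribute $x_a$. The spaces $U(\pm r_i,\{i\})$ have weight two part $\mathrm{span}\{J_i^1,J_i^2\}\otimes\mathrm{span}\{S_i,K_i^1,K_i^2\}$, and \eqref{signs} gives the three fixed vectors listed.
\end{proof}

\begin{lemma}\label{character}
Let $t_\pm(q)=\tr_{Y^\pm}\eta\, q^{L(0)}$ and $T(q)=\prod_{n\geq1}(1+q^n)^{-\rk P}$. Then
\[
\tr_{V(\eps)}q^{L(0)}=\frac12\tr_{U^{E_0}}q^{L(0)}+\frac12T(q)\sum_{I\in\K}\eps(I)\,t_+(q)^{m-|I|}\,t_-(q)^{|I|}.
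\]
\end{lemma}
\begin{proof}
Only the spaces $U(0,I)$ with $I\in\K$ contribute to the trace of $\theta_\eps q^{L(0)}$ on $U^{E_0}$.
\end{proof}

\subsection{Changing the signs}

\begin{definition}
We say that $\Delta$ is \emph{$k$-free} if there is a map $s:\Omega_{\leq k}\to F$ such that $\pi(s(x))=x$ for all $x$, and $s(x+y)=s(x)+s(y)$ whenever $x,y,x+y\in\Omega_{\leq k}$.
\end{definition}

Every admissible $\Delta$ is $2$-free, with $s(0)=0$ and $s(\pm\pi[d])=\pm[d]$. Indeed, the condition on inner products shows that a sum of two nonzero elements of $\Omega_{\leq2}$ is either $0$ or has weight at least $3$.

\begin{proposition}\label{twist}
Let $\eps,\eps'\in\{\pm1\}^m$.\\
(1) If $\Delta$ is $k$-free with $k\geq 2$, then $V(\eps)$ and $V(\eps')$ are isomorphic up to weight $k$. In particular, their Griess algebras are always isomorphic.\\
(2) For $a\in\Delta_4$, the map which negates $x_a$ and fixes its orthogonal complement is an automorphism of $V(\eps)_2$.\\
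(3) If $\eps(I)=\eps'(I)$ for all $I\in\K$, then $V(\eps)\cong V(\eps')$.
\end{proposition}
\begin{proof}
(1) Choose a character $c:F\to U(1)$ with $c([r_i])^2=\eps_i\eps_i'$ and $c([a])=\pm1$ for $a\in\Delta_4$. On the part of $U^{E_0}$ of weight at most $k$, let $\psi$ act on $U(x)$ by the scalar $c(s(x))$.

Suppose that $u\in U(x)$, $v\in U(y)$ and $u_nv\neq0$ all have weight at most $k$. Then $x$, $y$ and $x+y$ lie in $\Omega_{\leq k}$, so $\psi(u_nv)=\psi(u)_n\psi(v)$. We have $s(0)=0$ and $s(-x)=-s(x)$. Hence $\psi$ fixes $\1$ and $\omega$, is unitary, and commutes with $\Theta$.

For $x=(\lambda,I)$ we have $c(s(x))^2=\eps(I)\eps'(I)$. So for $u\in U(x)$,
\[
\theta_{\eps'}\psi u=\eps'(I)c(s(x))\theta_+u=\eps(I)c(s(x))^{-1}\theta_+u=\psi\theta_\eps u.
\]
Thus $\psi$ maps $V(\eps)_{\leq k}$ onto $V(\eps')_{\leq k}$.

(2) Take $k=2$, $\eps'=\eps$, $c([a])=-1$ and $c([d])=1$ for $d\ne a$.

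(3) Since $P/Q\cong\Z_2^m/\K$, there is $\chi\in\Hom(P/Q,\pm1)$ with $\chi(r_i)=\eps_i\eps_i'$. On $U^{E_0}$ we have $\theta_{\eps'}=\chi\theta_\eps$. Choose $t\in\Hom(P,U(1))$ with $t^2=\chi$. Then $t$ preserves $U^{E_0}$ and $t\theta_\eps t^{-1}=\chi\theta_\eps$.
\end{proof}

\subsection{Generators}

For $\nu=(\nu_1,\nu_2,\nu_3)\in\{\pm1\}^3$ with $\nu_1\nu_2\nu_3=1$, put
\[
e_i^\nu=\frac14(\omega_{r_i}+\omega_{\beta_i})-\frac14\sum_{b=1}^3\nu_bJ_i^bK_i^b\in V(\eps)_2.
\]
These are coset Ising vectors of \cite{GKO}. Fix $b$, and rotate so that $J_i^b$ and $K_i^b$ become $r_i/\sqrt2$ and $\beta_i/\sqrt2$. Then the four vectors $e_i^\nu$ become the four vectors \eqref{A1type} for $\alpha=r_i\pm\beta_i$, with respect to a suitable lift of $-1$. In particular they are mutually orthogonal, and
\[
\tau_{e_i^\nu}=(-1)^{(r_i+\beta_i,\cdot)}.
\]
Let $X$ be the union of the sets
\begin{equation}\label{orbits}
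\{e_i^\nu\}_\nu,\qquad \{f_i^+,f_i^-\},\qquad \{\omega^+(a),\omega^-(a)\}\qquad(1\leq i\leq m,\ a\in\Delta_4).
\end{equation}
We attach the first set to the vertex $r_i$ of $\Delta$, and the third to the vertex $a$.

Using $\langle\omega_\lambda,\omega_\mu\rangle=(\lambda,\mu)^2/2(\lambda,\lambda)(\mu,\mu)$, we find that two distinct elements of $X$ have inner product $0$ or $2^{-7}$. The value $2^{-7}$ occurs exactly between $e_i^\nu$ and $f_i^\pm$, and between vectors attached to adjacent vertices of $\Delta$.

The $\tau$-involutions of $X$ preserve each set in \eqref{orbits} and act as follows.
\begin{itemize}
\item $\tau_{f_i^\pm}=\eta_i$ changes the signs of $\nu_2$ and $\nu_3$ in $e_i^\nu$.
\item The involution of a vector attached to a neighbour of $r_i$ changes the signs of $\nu_1$ and $\nu_2$.
\item $\tau_{e_i^\nu}$ interchanges $f_i^+$ and $f_i^-$.
\item The involution of a vector attached to a neighbour of $a$ interchanges $\omega^+(a)$ and $\omega^-(a)$.
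\end{itemize}
So the sets \eqref{orbits} are the orbits on $X$ of the group generated by these involutions.

\begin{proposition}\label{generators}
Choose one vector from each set in \eqref{orbits}. These $2m+|\Delta_4|$ Ising vectors generate $V(\eps)$ as a VOA, and $V(\eps)_2$ as a Griess algebra.
\end{proposition}
\begin{proof}
Let $W$ be the subVOA and $\mathcal G$ the Griess subalgebra which they generate. Both contain $X$. We apply Lemma \ref{generate} in two ways.

First rotate each $Y_i$ so that $K_i^3$ becomes $\beta_i/\sqrt2$. The lattice $L$ spanned by $\Delta_4$ and the vectors $r_i\pm\beta_i$ satisfies the hypothesis of the lemma, and $\theta_\eps$ lifts $-1$ on it. The corresponding Ising vectors are the $e_i^\nu$ and the $\omega^\pm(a)$. Hence $S^2H\subseteq\mathcal G$, and $W$ contains the $\theta_\eps$-fixed part of this copy of $V_L$. As $L$ contains $2P$ and each $2\beta_i$, we get
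\[
V_{2P}^\theta\subseteq W,\qquad V_{\Z\beta_i}^{\langle\zeta_i,\eta_i\rangle}\subseteq W.
\]
In the original coordinates, the second algebra is $V_{2\Z\beta_i}^{\zeta_i}$.

Next fix $i$, leave $Y_i$ in its original position, and rotate $V_{\Z r_i}$ so that $J_i^1$ becomes $r_i/\sqrt2$. Take the lattice spanned by $r_i+\beta_i$, $r_i-\beta_i$ and $\gamma_i$. As the lift of $-1$, take $\zeta_i$ times the rotation of $V_{\Z r_i}$ through the angle $\pi$ about $J_i^3$. The corresponding Ising vectors are the $e_i^\nu$ and $f_i^\pm$. So $\mathcal G$ contains $J_i^1S_i$, $S_iK_i^1$ and $S_iS_i$. The lattice contains $2\delta_i$, so $V_{2\Z\delta_i}^{\zeta_i}\subseteq W$.

The remaining vectors in Lemma \ref{weight2} lie in the span of $X$. Thus $\mathcal G=V(\eps)_2$.

Let $\rho=\exp(\pi i(K^3)_0/\sqrt2)$. This automorphism of $Y$ commutes with $\zeta$ and lifts the reflection in $\beta$. It agrees with $\zeta$ on $V_{\Z\beta}$ and is trivial on $V_{\Z\delta}$, and $\rho^2=(-1)^{(\beta,\cdot)}$. Let $G_Y$ be generated by $\rho$, $\zeta$ and the characters of $\Lambda/(2\Z\beta+2\Z\delta)$. This group is finite, contains $\eta$, and has fixed point algebra $V_{2\Z\beta}^\zeta\otimes V_{2\Z\delta}^\zeta$. Put
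\[
G=\langle\Hom(P,\pm1),\theta\rangle\times G_Y^m.
\]
Then $E(\eps)\subseteq G$, and we have shown that $U^G\subseteq W$. By Theorem \ref{orbifold}, it suffices to prove that each $g=(g_P,g_1,\dots,g_m)\in G$ which fixes $X$ pointwise lies in $E(\eps)$.

After multiplying by $\theta_\eps$ if necessary, we may assume that $g_P\in\Hom(P,\pm1)$. Since $g$ fixes each $x_a$, the character $g_P$ is trivial on $Q$. After multiplying by an element of $E_0$, we may therefore assume that $g_P=1$. As $g$ fixes each $J_i^bK_i^b$, the automorphism $g_i$ fixes $K^1$, $K^2$ and $K^3$. It also fixes $\omega_\gamma$ and $x_\gamma$. The isometry of $\Lambda$ induced by $g_i$ fixes $\beta$ and preserves $\Z\gamma$, so it is the identity. Hence $g_i$ is a character of $\Lambda$. It is trivial on $\beta$ and on $\gamma$, and so $g_i=1$.
\end{proof}

\subsection{Ising vectors and isomorphisms}

\begin{proposition}\label{allIsing}
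$X$ is the set of all real Ising vectors of $V(\eps)$.
\end{proposition}
\begin{proof}
Let $g$ be a real Ising vector outside $X$. We expand $g$ as in Lemma \ref{weight2} and eliminate its components in three steps.

\emph{Step 1.} Let $\alpha$ be an element of $\Delta_4$ or one of the $\gamma_i$. Negating $x_\alpha$ alone is an automorphism of $V(\eps)_2$. For $\alpha\in\Delta_4$ this is Proposition \ref{twist}(2), and for $\alpha=\gamma_i$ it is given by the character $(-1)^{(\beta_i,\cdot)}$. If $g$ had a nonzero component along $x_\alpha$, Lemma \ref{ineq}(2) would give $8\langle g,\omega_\alpha\rangle=2$. Since $\omega_\alpha=\omega^+(\alpha)+\omega^-(\alpha)$, Lemma \ref{ineq}(1) would then give $g\in X$. So these components vanish.

\emph{Step 2.} The involution $\zeta_i$ preserves $V(\eps)$. Dropping the subscript $i$, write the $\zeta$-odd part of $g$ as
\[
u=J^1w+cJ^2K^2,\qquad w=bK^1+b'S,\qquad b,b',c\in\R.
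\]
We have $(J^1K^1)\cdot(J^2K^2)=-2J^3K^3$ and $(J^1S)\cdot(J^2K^2)=0$. Together with \eqref{square}, this gives
\[
u\cdot u=2(b^2+b'^2)(\omega_r+\omega_w)+2c^2(\omega_r+\omega_\beta)-4bc\,J^3K^3,
\]
where the first term is omitted if $w=0$. Moreover $J^3K^3=w_+-w_-$, where each of $w_\pm=\omega_{J^3\pm K^3}$ is the sum of two of the $e^\nu$. As $g\notin X$, Lemma \ref{ineq}(1) gives $0\leq\langle g,w_\pm\rangle<\frac14$. Hence $|\langle g,J^3K^3\rangle|<\frac14$. Now Lemma \ref{ineq} yields
\[
b^2+b'^2+c^2=\langle g,u\cdot u\rangle\leq\tfrac12(b^2+b'^2+c^2)+|bc|,
\]
with strict inequality if $bc\neq0$. This forces $u=0$.

\emph{Step 3.} We now know that $g$ lies in the fixed subalgebra of the automorphisms used above, namely
\[
B=S^2H\oplus\bigoplus_i\mathrm{span}\{S_iS_i,S_iK_i^1\}.
\]
The automorphism $\rho_i\zeta_i$ of $U$ fixes $H$ and $K_i^1$ and negates $S_i$. So it preserves $B$, and the odd part of $g$ has the form $cS_iK_i^1$. By \eqref{square} and Lemma \ref{ineq}, $c^2\leq\frac12c^2$, and so $c=0$.

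Therefore $g\in S^2(H\oplus\bigoplus_i\C S_i)$. All conformal vectors of this algebra have integral central charge, which is a contradiction.
\end{proof}

\begin{theorem}\label{invariant}
Suppose that $V(\eps)\cong V(\eps')$. Then the graph $\Delta$ has an automorphism $\mu$ which preserves $\Delta_2$ and, as a permutation of $\{1,\dots,m\}$, satisfies
\[
\mu(\K)=\K,\qquad \eps'(\mu(I))=\eps(I)\quad\text{for all }I\in\K.
\]
\end{theorem}
\begin{proof}
Let $\varphi:V(\eps)\to V(\eps')$ be an isomorphism. We first check that it is unitary, as in \cite{CKLW}. By Propositions \ref{generators} and \ref{allIsing}, the group of unitary automorphisms of $V(\eps)$ acts faithfully on $X$, so it is finite. The adjoint $\varphi^*=\Theta\varphi^{-1}\Theta$ is an isomorphism, and $\varphi^*\varphi$ is a positive automorphism. Its imaginary powers form a connected group of unitary automorphisms, which must be trivial. Hence $\varphi^*\varphi=1$, and $\varphi$ preserves real vectors.

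By Proposition \ref{allIsing}, $\varphi$ maps $X$ onto the corresponding set for $\eps'$. It therefore maps orbits \eqref{orbits} to orbits. Join two orbits if they are not orthogonal. The resulting graph is $\Delta$ with one leaf $\{f_i^\pm\}$ added at each $r_i$. The graph $\Delta$ has no leaves of its own, and the $r_i$ correspond to the orbits of size four. So $\varphi$ induces an automorphism $\mu$ of $\Delta$ preserving $\Delta_2$.

By \eqref{signs}, $\zeta_i$ acts on $\{e_i^\nu\}$ in the same way as the $\tau$-involution of a vector attached to a neighbour of $r_i$. It fixes the rest of $X$. These properties determine $\zeta_i$ on $V(\eps)$, so $\varphi\zeta_i\varphi^{-1}=\zeta_{\mu(i)}$.

Let $V(\eps)^I$ be the joint eigenspace on which $\zeta_i=-1$ exactly for $i\in I$. Then $\varphi(V(\eps)^I)=V(\eps')^{\mu(I)}$. The vectors of weight $|I|$ in $V(\eps)^I$ lie in $U(0,I)$, so there are none unless $I\in\K$. For $I\in\K$, they are the $\theta_\eps$-fixed vectors in
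\[
\bigotimes_{i\in I}\mathrm{span}\{S_i,K_i^1,K_i^2\}.
\]
By \eqref{signs}, $\theta_\eps$ has trace $\eps(I)$ on this space. Hence
\[
\dim V(\eps)^I_{|I|}=\begin{cases}\frac12\bigl(3^{|I|}+\eps(I)\bigr)& I\in\K,\\ 0& I\notin\K.\end{cases}
\]
Comparing these dimensions for $\eps$ and $\eps'$ completes the proof.
\end{proof}

\section{VOAs with the same Griess algebra}

By Lemma \ref{weight2} and Proposition \ref{generators}, each $V(\eps)$ has the properties listed before Theorem \ref{thmA}. It remains to choose $\Delta$.

\subsection{The case of complete graphs}

Let $n\geq3$ and let $P\subset\Z^n$ be the root lattice $A_{n-1}$. Let $\Delta_2$ be the set of positive roots, indexed by the edges of $K_n$, and let $\Delta_4=\emptyset$. Then $Q=2P$. Nonzero vectors of $Q$ have norm at least $8$, and distinct positive roots lie in distinct nonzero classes modulo $Q$. So $\Delta$ is admissible. The graph $\Delta$ is the line graph of $K_n$, and $\K$ is the cycle space of $K_n$. The central charge is $n-1+2\binom n2=n^2-1$.

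\begin{proof}[Proof of Theorem \ref{thmB}]
Part (1) is contained in Proposition \ref{twist}(1).

Suppose that $V(\eps)\cong V(\eps')$, and take $\mu$ as in Theorem \ref{invariant}. It is an automorphism of the line graph which maps triangles of $K_n$ to triangles. By Whitney's theorem \cite{W}, it is induced by a permutation of the vertices. This permutation carries $\eps$ to a choice of signs switching equivalent to $\eps'$.

Conversely, a permutation of the vertices lifts to an automorphism of $V_P$ commuting with $\theta$. Combined with the corresponding permutation of the factors $Y$, it conjugates $E(\eps)$ to the group for the permuted signs. Switching equivalent signs give isomorphic VOAs by Proposition \ref{twist}(3).

Finally, $\dim\K=\binom{n-1}2$, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $n=3$. Then $m=3$, there are six generators, and $\K=\{\emptyset,\{1,2,3\}\}$. Since $\dim H=5$, Lemma \ref{weight2} gives $\dim V(\eps)_2=15+18=33$.

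We compute modulo $q^4$. The graded dimensions $y_\pm$ of $Y^\pm$ and the traces $t_\pm$ are
\[
y_+=1+q+7q^2+13q^3,\quad y_-=3q+6q^2+15q^3,\quad t_+=1-q+q^2-q^3,\quad t_-=q+q^3.
\]
The graded dimension of $U^{E_0}$ is
\[
(1+2q+5q^2+10q^3)\bigl(y_+^3+6q\,y_+^2y_-+6q\,y_+y_-^2+y_-^3\bigr)=1+5q+53q^2+344q^3.
\]
Also $Tt_+^3=1-5q+13q^2-27q^3$ and $Tt_-^3=q^3$. By Lemma \ref{character},
\[
\dim V(\eps)_3=\tfrac12(317+\eps_1\eps_2\eps_3).
\]
Both $158$ and $159$ occur.
\end{proof}

\subsection{The case of tori}

To prove Theorem \ref{thmC} we need relations which cannot be detected by short vectors. Fix $k\geq2$, $N\geq 2$ and an integer $l>9k+6$. Let $T_1,\dots,T_{2N}$ be disjoint copies of the $l\times l$ square grid on a torus. Each $T_j$ is a $4$-regular and $4$-edge-connected graph, and its edges are partitioned into $l$ rows and $l$ columns.

A \emph{half-edge} is a pair $(v,e)$, where $v$ is an end of the edge $e$. Take orthonormal vectors $u_{v,e}$, one for each half-edge, together with further orthonormal vectors $z_j,z_j'$ for $1\leq j<2N$. For each vertex $v$ and each edge $e=\{v,v'\}$ put
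\[
a_v=\sum_{e\ni v}u_{v,e},\qquad r_e=-u_{v,e}-u_{v',e}.
\]
For $1\leq j<2N$, choose a half-edge $p_j$ in a row of $T_j$ and a half-edge $p_j'$ in a row of $T_{j+1}$. We require that the half-edges chosen in the same torus lie in different rows. Put
\[
b_j=u_{p_j}+u_{p_j'}+z_j+z_j'.
\]
Let $\Delta_2=\{r_e\}$ and $\Delta_4=\{a_v\}\cup\{b_j\}$, and let $P$ be the lattice which they span.

Consider an element
\[
y=\sum y_v[a_v]+\sum y_e[r_e]+\sum n_j[b_j]\in F.
\]
Its image in $P$ has coordinate $n_j$ at $z_j$ and at $z_j'$. Its coordinate at $u_{v,e}$ is $y_v-y_e$, with $n_j$ added if $(v,e)$ is $p_j$ or $p_j'$. So the image is zero exactly when all $n_j$ vanish and $y$ is constant on the vertices and edges of each torus. It follows that $\K$ has basis $I_1,\dots,I_{2N}$, where $I_j$ is the edge set of $T_j$. The kernel of $\pi$ consists of those $y$ for which, in addition, all the constants are even.

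\begin{lemma}
$\Delta$ is admissible.
\end{lemma}
\begin{proof}
Condition (1) is clear. For condition (2), we first show:
\begin{equation}\label{three}
\text{a vector of $P$ with at most three nonzero coordinates is a multiple of some $r_e$.}
\end{equation}
If $n_j\neq0$, the alternating sums of the coordinates along the rows through $p_j$ and $p_j'$ are $\pm n_j$. Together with $z_j$ and $z_j'$, this gives at least four nonzero coordinates. So all $n_j$ vanish. Removing three edges leaves a torus connected, so $y_v$ is constant on the vertices of each torus. The vector is then a combination of the $r_e$. These have disjoint supports of size two, which proves \eqref{three}.

By \eqref{three}, the roots of $P$ are the $\pm r_e$. Since $\K$ has no word of weight $1$ or $2$, the elements $(\lambda,I)\in\Omega_{\leq2}$ with $I\neq\emptyset$ are exactly the $\pm\pi[r_e]$.

It remains to consider a nonzero $\lambda\in Q$ of norm at most $4$. By \eqref{three}, not all its coordinates are even. Modulo $2$, it is a sum of distinct elements of $\Delta_4$. The $a_v$ have disjoint supports of size four. Each $b_j$ has two coordinates of its own and meets two of these supports in one place each, and no support is met twice. Hence such a sum has at least four odd coordinates, and exactly four only if it has a single term $d\in\Delta_4$.

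So $\lambda$ and $d$ have the same support, with entries $\pm1$. One of $\lambda\pm d$ then has at most two nonzero coordinates. The support of $d$ does not contain the support of any $r_e$, so \eqref{three} gives $\lambda=\pm d$.
\end{proof}

\begin{lemma}
$\Delta$ is $k$-free.
\end{lemma}
\begin{proof}
Let $x=(\lambda,I)\in\Omega_{\leq k}$. Call a row or column \emph{good} for $x$ if it contains no edge of $I$, none of the half-edges $p_j,p_j'$, and no half-edge at which $\lambda$ has a nonzero coordinate. In each torus, at most $k+2+2k$ rows and columns fail to be good. So each torus has a good row and a good column.

Let $y\in F$ satisfy $\pi(y)=x$. Along a good row or column, $y$ is constant. This constant is even, because $y_e$ is odd exactly when $e\in I$. Every row of a torus meets every column, so $y$ takes one even value on all good rows and columns of that torus. Subtracting an element of $\ker\pi$, we obtain a unique preimage $s(x)$ which vanishes on all good rows and columns.

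Suppose that $x,x',x+x'\in\Omega_{\leq k}$. Since $l>3(3k+2)$, each torus has a row which is good for all three. The element $s(x)+s(x')-s(x+x')$ lies in $\ker\pi$ and vanishes on these rows. Hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
For $1\leq j\leq N$, let $\eps^{(j)}$ be $-1$ on one edge of $T_j$ and $1$ on all other edges. By Proposition \ref{twist}(1), the VOAs $V(\eps^{(j)})$ are isomorphic up to weight $k$.

With $h=2l^2$ we have
\[
\sum_{I\in\K}\eps^{(j)}(I)\,\xi^{|I|}=(1-\xi^h)(1+\xi^h)^{2N-1}
\]
as polynomials in $\xi$, independently of $j$. By Lemma \ref{character}, these VOAs have the same character.

Suppose that $V(\eps^{(j)})\cong V(\eps^{(j')})$, and take $\mu$ as in Theorem \ref{invariant}. It permutes the nonzero words of least weight in $\K$, which are $I_1,\dots,I_{2N}$. Comparing signs, we see that $\mu(I_j)=I_{j'}$. For $p\ne p'$, some vertex of $\Delta$ has neighbours in both $I_p$ and $I_{p'}$ if and only if $|p-p'|=1$. So $\mu$ induces an automorphism of a path with $2N$ vertices, and $j'$ is $j$ or $2N+1-j$. As $j,j'\leq N$, we conclude that $j'=j$.
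\end{proof}

\begin{remark}\label{five}
The extension property proved in \cite{JLY} for vectors of $\sigma$-type already fails for five Ising vectors. Take $m=0$ and $\Delta_4=\{a_1,\dots,a_5\}$, with $(a_i,a_j)=-1$ for $i\neq j$, so that $a_1+\dots+a_5=0$. The vector $\sum y_ia_i$ has norm $\sum_{i<j}(y_i-y_j)^2$, so $\Delta$ is admissible. Thus $V_P^\theta$ is generated by five Ising vectors, and negating $x_{a_1}$ is an automorphism of its Griess algebra. This automorphism does not extend to the VOA, since
\[
\langle\1,Y(x_{a_1},z_1)\cdots Y(x_{a_5},z_5)\1\rangle
\]
is a nonzero multiple of $\prod_{i<j}(z_i-z_j)^{-1}$. Here the obstruction is the alternating form of degree five on the Griess algebra which appears in Matsuo's trace formulae \cite{Ma}.
\end{remark}

\begin{thebibliography}{CKLW}
\bibitem[CFI]{CFI} J.-Y. Cai, M. F\"urer and N. Immerman, An optimal lower bound on the number of variables for graph identification, Combinatorica 12 (1992).
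\bibitem[CM]{CM} S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex operator subalgebras, arXiv:1603.05645.
\bibitem[CKLW]{CKLW} S. Carpi, Y. Kawahigashi, R. Longo and M. Weiner, From vertex operator algebras to conformal nets and back, Mem. Amer. Math. Soc. 254 (2018).
\bibitem[C]{C} J. H. Conway, A simple construction for the Fischer--Griess monster group, Invent. Math. 79 (1985).
\bibitem[DGL]{DGL} C. Dong, R. L. Griess and C. H. Lam, Uniqueness results for the moonshine vertex operator algebra, Amer. J. Math. 129 (2007).
\bibitem[DL]{DL} C. Dong and X. Lin, Unitary vertex operator algebras, J. Algebra 397 (2014).
\bibitem[DM]{DM} C. Dong and G. Mason, On quantum Galois theory, Duke Math. J. 86 (1997).
\bibitem[DMZ]{DMZ} C. Dong, G. Mason and Y. Zhu, Discrete series of the Virasoro algebra and the moonshine module, Proc. Sympos. Pure Math. 56, Part II (1994).
\bibitem[DN]{DN} C. Dong and K. Nagatomo, Classification of irreducible modules for the vertex operator algebra $M(1)^+$ II: higher rank, J. Algebra 240 (2001).
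\bibitem[DRW]{DRW} C. Dong, L. Ren and H. Wang, Finite groups as full automorphism groups of holomorphic vertex operator algebras, arXiv:2612.41424.
\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, Vertex Operator Algebras and the Monster, Academic Press, 1988.
\bibitem[GKO]{GKO} P. Goddard, A. Kent and D. Olive, Unitary representations of the Virasoro and super-Virasoro algebras, Comm. Math. Phys. 103 (1986).
\bibitem[HMT]{HMT} A. Hanaki, M. Miyamoto and D. Tambara, Quantum Galois theory for finite groups, Duke Math. J. 97 (1999).
\bibitem[I]{I} A. A. Ivanov, The Monster Group and Majorana Involutions, Cambridge University Press, 2009.
\bibitem[JLY]{JLY} C. Jiang, C. H. Lam and H. Yamauchi, Vertex operator algebras generated by Ising vectors of $\sigma$-type, arXiv:1803.01385.
\bibitem[JLY2]{JLY2} C. Jiang, C. H. Lam and H. Yamauchi, The classification of vertex operator algebras of OZ-type generated by Ising vectors of $\sigma$-type, arXiv:2312.09713.
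\bibitem[JZ]{JZ} X. Jiao and W. Zheng, Vertex operator algebras generated by two Ising vectors, arXiv preprint, January 2022.
\bibitem[LYY]{LYY} C. H. Lam, H. Yamada and H. Yamauchi, McKay's observation and vertex operator algebras generated by two conformal vectors of central charge $1/2$, Int. Math. Res. Pap. (2005).
\bibitem[Ma]{Ma} A. Matsuo, Norton's trace formulae for the Griess algebra of a vertex operator algebra with larger symmetry, Comm. Math. Phys. 224 (2001).
\bibitem[M1]{M1} M. Miyamoto, Griess algebras and conformal vectors in vertex operator algebras, J. Algebra 179 (1996).
\bibitem[M2]{M2} M. Miyamoto, Vertex operator algebras generated by two conformal vectors whose $\tau$-involutions generate $S_3$, J. Algebra 268 (2003).
\bibitem[M3]{M3} M. Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models, Comm. Math. Phys. 335 (2015).
\bibitem[S]{S} S. Sakuma, 6-transposition property of $\tau$-involutions of vertex operator algebras, Int. Math. Res. Not. (2007).
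\bibitem[SY]{SY} S. Sakuma and H. Yamauchi, Vertex operator algebra with two Miyamoto involutions generating $S_3$, J. Algebra 267 (2003).
\bibitem[Se]{Se} J. J. Seidel, A survey of two-graphs, in: Colloquio Internazionale sulle Teorie Combinatorie, Accad. Naz. Lincei, 1976.
\bibitem[W]{W} H. Whitney, Congruent graphs and the connectivity of graphs, Amer. J. Math. 54 (1932).
\bibitem[Zh]{Zh} W. Zheng, The VOAs generated by two Ising vectors $e$ and $f$ with $\langle e,f\rangle=1/2^8$ or $3/2^9$, arXiv:2002.11481.
\end{thebibliography}

\end{document}
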